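\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\SW}{\mathrm{SWAP}}

\begin{document}

\title{Depth Requirement of Variational Quantum Eigensolver Ans\"atze for the $J_1$-$J_2$-model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The cost of variational circuits for the two-dimensional $J_1$-$J_2$-model has so far been estimated from simulations of finite lattices. For an energy in the lower half of the spectral gap, one such estimate gives $n^{1.2}$ gates for $n$ spins. We prove a bound that holds for all lattice sizes, couplings and two-qubit gates, provided the ground state is non-degenerate. On a periodic square lattice, a local circuit of depth $o(\sqrt n)$ has ground state fidelity at most $1/4+o(1)$, and its energy error is at least $3/4-o(1)$ times the gap. An ansatz with parallel gate layers therefore needs $\Omega(n^{3/2})$ gates. For open boundaries, the same scaling holds unless the ground state visibly breaks the lattice rotations in the bulk. Moreover, on periodic lattices we show that every shallow ansatz can be extended to one with asymptotically four times its fidelity, at a constant factor in gates and an additional depth $O(\sqrt n)$. Both results follow from a new error-tolerant form of the Lieb-Schultz-Mattis theorem in two dimensions. Our constants are explicit but not optimized, so the results concern the asymptotic scaling.
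\end{abstract}

\maketitle

\section{Introduction}

Quantum processors now run gate sequences that are very hard to simulate classically \cite{Arute}, but noise limits how long these sequences can be. Whether such devices can solve a many-body problem thus depends on how the required circuit depth grows with the problem size.

This question is central for the Variational Quantum Eigensolver (VQE) \cite{Peruzzo,Cerezo}, which tunes a short parametrized circuit to minimize an energy. Spin lattices are natural targets since each spin is one qubit. Among them, the frustrated $J_1$-$J_2$-model fits the square grids of superconducting hardware and remains difficult for classical methods \cite{WangSandvik,Nomura}.

For this model, Feulner and Hartmann \cite{FH} proposed an ansatz of single-qubit rotations and exchange gates, and observed that gates along the diagonals can be dropped. From open lattices of up to 20 spins, they extrapolated that an energy in the lower half of the spectral gap takes about $\sqrt n$ layers and $n^{1.2}$ two-qubit gates for $n$ spins. Kattem\"olle and Burkard have since shown that the diagonal gates of a Trotter step can be routed on a square grid without depth overhead \cite{KB}. The scaling has remained a numerical question. A depth of order $\sqrt n$ has been suggested for the kagome lattice \cite{Bosse}, and circuits for the unfrustrated square lattice have been benchmarked up to $10\times10$ spins \cite{WF}.

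Rigorous depth bounds usually need information on the ground state, such as long-range correlations or topological order \cite{BHV,TikkuKim}. In the frustrated regime this is just the information that is missing. Lieb-Schultz-Mattis (LSM) theorems \cite{LSM,Oshikawa,Hastings} need only symmetry. For chains, they imply long-range entanglement \cite{GioiaWang}, and a linear depth for exactly preparing states of non-zero momentum \cite{Yi}. These arguments do not extend to square lattices with even side lengths, where each column carries integer spin. A half-integer spin at an inversion center is also an obstruction \cite{Po,ElseThorngren,YaoFurusaki}, which was proved for chains in Ref.~\cite{OTT}. Recently, Yao and Kobayashi proved that crystalline anomalies in two dimensions exclude exactly symmetric short-range entangled states \cite{YaoKobayashi}. A VQE state, however, is only approximately symmetric, and its depth grows with the lattice.

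In this work we replace the extrapolation by a theorem. We show that every circuit state violates spin or lattice rotation symmetry by at least a fixed amount in every patch whose size is a fixed multiple of the depth. The amount does not depend on the depth. On periodic lattices, this limits the ground state fidelity to $1/4+o(1)$ for any depth $o(\sqrt n)$, whatever the phase of the model. At the accuracy of Ref.~\cite{FH}, an ansatz with parallel layers then needs $\Omega(n^{3/2})$ gates. For open lattices we obtain the same conclusion under a condition on the ground state. We are not aware of an earlier depth bound at constant fidelity for this model that needs no assumption on its phase.

Furthermore, the proof shows how to improve the ansatz. Every shallow state on a periodic lattice has four symmetry-related copies that are almost orthogonal. Their superposition has four times the fidelity, and we give a circuit that prepares it. All results are analytical.

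\section{The $J_1$-$J_2$-model}

We consider $n=L^2$ spins $1/2$ on an $L\times L$ square lattice with even $L$ and open or periodic boundaries. The Hamiltonian is
\begin{align}
\mathcal H=J_1\sum_{\langle i,j\rangle}\vec S_i\cdot\vec S_j+J_2\sum_{\langle\langle i,j\rangle\rangle}\vec S_i\cdot\vec S_j ,
\end{align}
where $\vec S_j=(X_j,Y_j,Z_j)$ are the Pauli operators and the sums run over the edges and the plaquette diagonals. Positive couplings are antiferromagnetic, but we allow any real values.

We assume throughout that the ground state $\ket{E_0}$ is non-degenerate, $E_1>E_0$. This is needed to measure errors in units of the gap, and it is a theorem for $J_1>0$, $J_2=0$ \cite{LiebMattis}. We make no assumption on the size of the gap.

A non-degenerate ground state is a singlet and thus invariant under global spin rotations. On the periodic lattice it is also an eigenvector of the rotation $R_c$ of the lattice by $\pi/2$ about any site $c$. These symmetries are the only properties of the model that we use.

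\section{Variational quantum algorithm}

A VQE prepares a state $\ket\psi=U(\vec\theta)\ket0$ and minimizes $\bar E=\langle\psi|\mathcal H|\psi\rangle$ over the parameters. Our bounds hold for every $\vec\theta$ and hence for every optimizer.

\subsection{Choosing the ansatz}

Each spin sits at its own lattice site. A circuit of depth $D\ge1$ consists of $D$ steps of arbitrary two-qubit gates on disjoint pairs of nearest or diagonal neighbors. Operations within a site are free. Every site may hold the same finite number of ancilla qubits, in which case $\ket{E_0}$ denotes the ground state with all ancillas in $\ket0$.

A layer of the ansatz in Ref.~\cite{FH} has $Z$-rotations and one exchange gate with its own angle on every edge. We call the layers \emph{parallel} if each takes a bounded number of steps. Four steps suffice for the edges, and eight if the diagonals are included.

We measure distances in the maximum norm and write $Y^{+r}$ for the set of sites within distance $r$ of a set $Y$. A unitary $U$ has \emph{range} $r$ if $UOU^\dagger$ and $U^\dagger OU$ are supported in $Y^{+r}$ whenever $O$ is supported in $Y$. We then also say that the state $U\ket0$ has range $r$. Ranges add under products, and a circuit of depth $D$ has range $D$. A state of range $r$ restricts to a product state on regions at mutual distances larger than $2r$, because their light cones are disjoint.

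\subsection{Measures of accuracy}

The fidelity $F=|\langle E_0|\psi\rangle|^2$ bounds the energy error by
\begin{align}
\frac{\bar E-E_0}{E_1-E_0}\ge1-F. \label{eq:energy}
\end{align}
The success criterion of Ref.~\cite{FH},
\begin{align}
\bar E\le\tfrac12(E_0+E_1), \label{eq:criterion}
\end{align}
thus requires $F\ge1/2$.

For mixed states we use $f(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ and the Bures distance $d=\sqrt{2-2f}$, with the following standard properties \cite{Uhlmann,Watrous}. The distance $d$ is a unitarily invariant metric that does not increase under partial traces. On tensor products, $f$ is multiplicative and $d$ is subadditive. By Uhlmann's theorem, $f$ is the largest overlap of two purifications, one of which may be fixed. It follows that
\begin{align}
f(\sigma,\rho)\ge f(\sigma',\rho)-d(\sigma,\sigma'). \label{eq:lipschitz}
\end{align}
For pure states of the whole system, we write $d_Y$ for the distance of their reduced states on $Y$. Then
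\begin{align}
d_Y(\phi,\phi')=\min_y\|\phi-y\phi'\|, \label{eq:uhlmann}
\end{align}
where $y$ runs over the unitaries supported outside $Y$. We abbreviate $g\rho g^\dagger$ as $g[\rho]$.

To treat both boundary conditions together, we put the origin at a central site, choose an integer $0\le\ell<L/4$, and define windows $W_c=c+[-\ell,\ell]^2$ for sites with $|c|\le\ell$. With $\sigma_c$ the reduced ground state on $W_c$, let
\begin{align}
\delta(\ell)=\max_{|c|\le\ell}d\big(\sigma_c,R_c[\sigma_c]\big).
\end{align}
This quantity measures how visibly the ground state breaks the lattice rotations in the bulk. It vanishes on the periodic lattice.

\section{Results}

The error term in our results is
\begin{align}
\eta=\exp\left(-\frac{M^2}{1.4\times10^{7}}\right),\qquad M=\left\lfloor\frac{\ell}{47D}\right\rfloor . \label{eq:eta}
\end{align}
On the periodic lattice we always take $\ell=\lfloor(L-1)/4\rfloor$, so that $\eta\to0$ whenever $D/\sqrt n\to0$.

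\subsection{Fidelity bound for all lattice sizes}

\begin{theorem}\label{thm:bound}
Every state prepared in depth $D$ satisfies
\begin{align}
\sqrt F\le\delta(\ell)+\tfrac12\sqrt{1+3\eta}. \label{eq:main}
\end{align}
In particular, on the periodic lattice and for any couplings,
\begin{align}
F\le\frac14+\frac34\eta,\qquad\frac{\bar E-E_0}{E_1-E_0}\ge\frac34(1-\eta). \label{eq:periodic}
\end{align}
\end{theorem}

The bounds (\ref{eq:periodic}) are linear in the density matrix. They therefore also hold for mixtures of such circuits, and in particular under Pauli noise.

The main ingredient is a local LSM theorem. We write $X_Y$ and $Z_Y$ for the products of the spins' Pauli operators over a region $Y$.

\begin{lemma}\label{lem:local}
Let $\psi$ have integer range $r\ge1$. Let $\Lambda$ be a square $[-22r,22r]^2$ of the lattice, centered at any site, and let $C$ rotate $\Lambda$ by $\pi$ about this site. On a periodic lattice, assume $L>88r$. Then
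\begin{align}
\max_{h\in\{X_\Lambda,Z_\Lambda,C\}}d_\Lambda(\psi,h\psi)\ge\frac1{213}.
\end{align}
\end{lemma}

The proof is in Appendix~\ref{app:local}. It is essential that the right-hand side does not depend on $r$, since this is what makes the depth bound linear in $L$. In Appendix~\ref{app:global} we add up the violations in $M^2$ independent patches and obtain the following statement.

\begin{lemma}\label{lem:global}
Let $\psi$ be prepared in depth $D$. There are a window $W_c$ and an operation $g$ on it, either $R_c$ or the rotation of all spins by $\pi/2$ about the $x$- or $z$-axis, such that the reduced state $\rho$ of $\psi$ on $W_c$ satisfies
\begin{align}
f(\rho,g^k[\rho])\le\eta,\qquad k=1,2,3.
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Take $g$ and $W_c$ from Lemma~\ref{lem:global}, and write $\sigma=\sigma_c$ and $\delta=\delta(\ell)$. The singlet is exactly invariant under spin rotations, so $d(\sigma,g[\sigma])\le\delta$ for each type of $g$. As $g^4$ is a phase, the distances $d(\sigma,g^k[\sigma])$ for $k=0,1,2,3$ are at most $0,\delta,2\delta,\delta$. Moreover, $f(g^k[\sigma],g^k[\rho])=f(\sigma,\rho)\ge\sqrt F$. Equation (\ref{eq:lipschitz}) gives
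\begin{align}
\sum_{k=0}^3f(\sigma,g^k[\rho])\ge4\sqrt F-4\delta .
\end{align}
Fix a purification $s$ of $\sigma$, and choose purifications $u_k$ of $g^k[\rho]$ with $\langle s|u_k\rangle=f(\sigma,g^k[\rho])$. Lemma~\ref{lem:global} implies $|\langle u_j|u_k\rangle|\le\eta$ for $j\ne k$. Hence
\begin{align}
4\sqrt F-4\delta\le\Big\|\sum_ku_k\Big\|\le\sqrt{4+12\eta},
\end{align}
which is Eq.~(\ref{eq:main}). Setting $\delta=0$ and using Eq.~(\ref{eq:energy}) gives Eq.~(\ref{eq:periodic}).
\end{proof}

\subsection{Gate and parameter numbers for larger lattice sizes}

Let $\ell_*$ be the largest $\ell<L/4$ with $\delta(\ell)\le1/8$.

\begin{corollary}\label{cor:gates}
A circuit that meets the criterion (\ref{eq:criterion}) has depth $D>\ell_*/(3\times10^5)$. An ansatz with parallel layers thus needs $\Omega(\ell_*)$ layers and $\Omega(n\ell_*)$ gates and parameters, with or without diagonal gates. On the periodic lattice, these numbers are $\Omega(\sqrt n)$ and $\Omega(n^{3/2})$.
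\end{corollary}

\begin{proof}
For $\ell=\ell_*$, inserting $F\ge1/2$ and $\delta\le1/8$ in Eq.~(\ref{eq:main}) gives $\eta>1/9$. Hence $M\le5546$ and $\ell_*<47\cdot5547\,D$. Each layer takes $O(1)$ steps and has at least $2L(L-1)$ gates and parameters. On the periodic lattice, $\ell_*=\lfloor(L-1)/4\rfloor$.
\end{proof}

\begin{table}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & fit \cite{FH}, open & periodic & open\\
\hline
layers & $\sqrt n$ & $\Omega(\sqrt n)$ & $\Omega(\ell_*)$\\
two-qubit gates & $n^{1.2}$ & $\Omega(n^{3/2})$ & $\Omega(n\ell_*)$\\
parameters & $n^{1.2}$ & $\Omega(n^{3/2})$ & $\Omega(n\ell_*)$
\end{tabular}
\end{ruledtabular}
\caption{Resources for the criterion (\ref{eq:criterion}) without diagonal gates. The last two columns are proved for parallel layers.\label{tab:scaling}}
\end{table}

\paragraph{Periodic boundaries}
Table~\ref{tab:scaling} compares these bounds with the fits of Ref.~\cite{FH}. As a layer contains about $2n$ gates, the fitted laws for layers and for gates cannot both persist at large $n$. On periodic lattices, Corollary~\ref{cor:gates} shows that $\sqrt n$ layers is the best possible scaling and that the exponent $1.2$ is unattainable with parallel layers. This holds in the N\'eel, the collinear and the strongly frustrated regime alike. By Eq.~(\ref{eq:periodic}), it also holds if one only asks for a fixed fidelity above $1/4$.

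\paragraph{Open boundaries}
Here the result is an alternative. If circuits of depth $o(\sqrt n)$ meet the criterion, then $\ell_*=o(L)$. The ground state then distinguishes between the directions at some bulk site, already in a window much smaller than the lattice. This is what happens in a valence-bond solid whose pattern is pinned by the boundary. In a N\'eel state or a symmetric spin liquid we expect $\ell_*\propto L$, but we do not prove this. Symmetry alone cannot remove the condition: a product of plaquette singlets has all symmetries of the open lattice and constant depth.

\paragraph{Scope}
The depth bound holds for any gate order, while the gate count uses parallel layers. If the gates of a layer are applied one after another across the lattice, that layer already has depth $\Omega(L)$, and we obtain no bound on the number of layers. Circuits with measurements and long-range feedback are not covered either. Finally, the constant in Corollary~\ref{cor:gates} is far too small to constrain lattices of present experimental size. In particular, we make no statement about the $8\times8$ estimate of Ref.~\cite{FH}.

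\subsection{An ansatz with four times the fidelity}

Projecting a variational state onto a symmetry sector is known to improve it. This has been done by post-processing \cite{Seki} and by post-selected linear combinations of unitaries \cite{Crognaletti}. Lemma~\ref{lem:global} guarantees a gain for \emph{every} shallow ansatz. It also allows us to erase the control register in the usual way for distinguishable states, so that no post-selection is needed.

\begin{theorem}\label{thm:boost}
On the periodic lattice, let $U$ be a circuit on the spins with depth $D$, $N$ two-qubit gates and fidelity $F$. There is a unitary circuit with three ancilla qubits per site, $O(N+n)$ gates and depth $O(D+\sqrt n)$ whose fidelity $F'$ satisfies
\begin{align}
\sqrt{F'}\ge2\sqrt F-9\eta .
\end{align}
\end{theorem}

\begin{proof}
The operation $g$ of Lemma~\ref{lem:global} extends to a symmetry of the whole lattice, so $g\ket{E_0}=\omega\ket{E_0}$ with $\omega^4=1$. The states $\psi_k=\omega^{-k}g^k\psi$, $k=0,\dots,3$, obey
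\begin{align}
\langle E_0|\psi_k\rangle=\langle E_0|\psi\rangle,\qquad|\langle\psi_j|\psi_k\rangle|\le\eta\quad(j\ne k).
\end{align}
Up to its phase, $\psi_k$ is prepared by a circuit $U_k$ with depth $D$ and $N$ two-qubit gates. This is a rotated copy of $U$, or $U$ followed by single-qubit gates.

Choose a spanning tree of the lattice with height $O(L)$. Prepare two ancillas at its root in $\frac12\sum_k\omega^{-k}\ket k$, and copy $k$ to all sites with CNOT gates along the tree. Apply each $U_k$ with every gate controlled by a local copy of $k$, and undo the copying. This gives $\frac12\sum_k\ket k\ket{\psi_k}$.

For $j=1,2,3$, now subtract $j$ modulo 4 from the root register, controlled by the projector onto $\psi_j$. To do so, apply $U_j^\dagger$ and test whether all spins are in $\ket0$, by computing an AND from the leaves to the root with the third ancilla of each site. Then subtract conditionally, uncompute the test and apply $U_j$.

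Step $j$ resets the register in the branch $k=j$ and changes each other normalized branch by at most $2\eta$ in norm. There are nine pairs with $j\ne k$, each with amplitude $1/2$. The output is thus within $9\eta$ of $\frac12\ket0\sum_k\ket{\psi_k}$, whose overlap with the ground state has modulus $2\sqrt F$.

Each tree operation has $O(n)$ gates and depth $O(L)$. All controlled gates act on a bounded number of neighboring qubits and decompose into $O(1)$ two-qubit gates \cite{Barenco}. This gives the stated cost.
\end{proof}

The circuit is explicit once $g$ and $\omega$ are chosen among $O(n)$ candidates. Its gain is in fidelity, which sets the success probability of a subsequent phase estimation. We do not claim a comparable gain in $\bar E$, which changes only through interference between the four copies.

The proofs of both theorems apply to any singlet that is an eigenvector of all $R_c$. Within this class of targets, the threshold $1/4$ and the depth scale $\sqrt n$ are both optimal. To see this, let $\ket{\Delta_1},\dots,\ket{\Delta_4}$ be the four columnar dimer states of the periodic lattice, with all singlets oriented from one sublattice to the other. Their mutual overlaps are positive \cite{LDA}, and the lattice rotations permute them. For the target proportional to $\sum_k\ket{\Delta_k}$, the depth-one state $\ket{\Delta_1}$ has
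\begin{align}
F=\frac14\sum_k\langle\Delta_1|\Delta_k\rangle\ge\frac14 .
\end{align}
Theorem~\ref{thm:boost} then yields $F'\to1$ in depth $O(\sqrt n)$, while Theorem~\ref{thm:bound} excludes any fixed fidelity above $1/4$ in depth $o(\sqrt n)$.

\section{Conclusions}

We proved that local circuits need depth $\Omega(\sqrt n)$ to reach a fixed fidelity above $1/4$ with a non-degenerate ground state of the periodic $J_1$-$J_2$-model. For parallel layers, an energy in the lower half of the gap therefore costs $\Omega(n^{3/2})$ gates. On open lattices, a smaller depth is possible only if the ground state breaks the lattice rotations in the bulk. We also showed that superposing four symmetry-related copies quadruples the fidelity of any shallow ansatz on a periodic lattice, with a constant factor in gates.

Our results do not show that depth $O(\sqrt n)$ suffices for the $J_1$-$J_2$ ground state. Proving such an upper bound, determining $\ell_*$ in the frustrated regime, and improving the constants to the point where they constrain existing hardware remain open problems.

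\appendix

\section{Proof of the local symmetry violation}\label{app:local}

We prove Lemma~\ref{lem:local}. Put the origin at the center of $\Lambda$, write $\psi=U\ket0$, and let $\epsilon$ be the maximum in the lemma. Suppose that $\epsilon<1/213$.

The idea is to insert a symmetry twist that ends at two points. In the twisted state, the lattice rotation anticommutes with a spin rotation. This sign is the one found by Yao and Furusaki for twisted Hamiltonians \cite{YaoFurusaki}, who assumed that twisting preserves a unique gapped ground state. We construct the twisted state directly and control all errors. The construction uses the swap of two copies conjugated by $U$, a device from the theory of quantum cellular automata \cite{ANW}.

\paragraph{The twisted state}
Take two copies of the system, with $\Psi=\psi\otimes\psi$ and $\mathbf U=U\otimes U$. Regions now refer to both copies. Let $\Lambda_+=\{v\in\Lambda:v_2>0\}$, let $\SW_+$ exchange the copies on $\Lambda_+$, and define
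\begin{align}
T=\mathbf U\,\SW_+\,\mathbf U^\dagger .
\end{align}
Then $T$ has range $2r$, $T^2=1$ and $T\Psi=\Psi$. Let $O$ be supported in $Y$. If $Y^{+r}$ is disjoint from $\Lambda_+$, then $TOT=O$. If $Y^{+r}\subset\Lambda_+$, then $TOT$ is $O$ with the copies exchanged, because the full swap commutes with $\mathbf U$.

Let $K=[-13r,13r]^2$, which has an odd number of sites. The operator $\Theta=T(1\otimes X_K)T$ has range $4r$ and is supported in $K^{+2r}$. The twisted state is
\begin{align}
\Phi&=\Theta\Psi=T(\psi\otimes X_K\psi)=V\ket0,\\
V&=\mathbf U\,\SW_+\,(1\otimes U^\dagger X_KU),
\end{align}
where $V$ has range $3r$. We will use the operators
\begin{align}
\mathbf Z=Z_\Lambda\otimes1,\quad\mathbf C=C\otimes C,\quad\Gamma=(X_K\otimes X_K)\mathbf C .
\end{align}

By Eq.~(\ref{eq:uhlmann}), there are unitaries $z$ and $w$ outside $\Lambda$ with
\begin{align}
\|\mathbf Zz\Psi-\Psi\|\le\epsilon,\qquad\|\mathbf Cw\Psi-\Psi\|\le2\epsilon. \label{eq:extend}
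\end{align}
Since $\mathbf C^2=1$ and $\mathbf C\mathbf Z=\mathbf Z\mathbf C$, we have $w^2=(\mathbf Cw)^2$, and $wzw^\dagger z^\dagger$ equals the group commutator of $\mathbf Cw$ and $\mathbf Zz$. These two operators thus move $\Psi$ by at most $4\epsilon$ and $6\epsilon$. Both commute with $\Theta$, so
\begin{align}
\|w^2\Phi-\Phi\|\le4\epsilon,\qquad\|wzw^\dagger z^\dagger\Phi-\Phi\|\le6\epsilon. \label{eq:outside}
\end{align}

\paragraph{Invariance away from the two end points}
Partition $K^{+5r}=[-18r,18r]^2$ into
\begin{align*}
N&=\{v_2>4r\},& S&=-N,\\
P&=\{v_1>8r,\ |v_2|\le4r\},& Q&=-P,\\
E&=\{|v_1|\le8r,\ |v_2|\le4r\}.
\end{align*}
A prime denotes the $3r$-neighborhood of a region. All primed regions lie in $\Lambda$.

By the properties of $T$, the state $\Phi$ has the same reduced state as $X_K\psi\otimes\psi$ on $N'$, and as $\psi\otimes X_K\psi$ on $S'$. On $N'$, the states $\mathbf Z\Phi$ and $\Gamma\Phi$ therefore agree with
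\begin{align}
X_KZ_\Lambda\psi\otimes\psi\quad\text{and}\quad X_KC\psi\otimes C\psi,
\end{align}
respectively. For the second state we used that $C$ maps $S'$ to $N'$ and commutes with $X_K$. On $S'$, they agree with $Z_\Lambda\psi\otimes X_K\psi$ and $C\psi\otimes X_KC\psi$. Hence, for $Y=N',S'$,
\begin{align}
d_Y(\mathbf Z\Phi,\Phi)\le\epsilon,\qquad d_Y(\Gamma\Phi,\Phi)\le2\epsilon. \label{eq:NS}
\end{align}

Next, $E^{+5r}\subset K$, so $\psi\otimes X_K\psi$ and $\Psi$ have distance at most $\epsilon$ on $E^{+5r}$. As $T$ has range $2r$ and fixes $\Psi$, Eq.~(\ref{eq:uhlmann}) gives $d_{E'}(\Phi,\Psi)\le\epsilon$. The region $E'$ is invariant under $C$ and lies in $K$. Thus $d_{E'}(\mathbf Z\Psi,\Psi)\le\epsilon$ and $d_{E'}(\Gamma\Psi,\Psi)\le4\epsilon$, and the triangle inequality yields
\begin{align}
d_{E'}(\mathbf Z\Phi,\Phi)\le3\epsilon,\qquad d_{E'}(\Gamma\Phi,\Phi)\le6\epsilon. \label{eq:E}
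\end{align}

\paragraph{Repairing the end points}
Let $h$ be $\mathbf Zz$ or $\Gamma w$. The commuting projectors $\Pi_Y=V\ket0\langle0|_YV^\dagger$ are supported in $Y'$ and fix $\Phi$. By Eq.~(\ref{eq:uhlmann}), $\|(1-\Pi_Y)h\Phi\|\le d_{Y'}(h\Phi,\Phi)$. The factors $z$ and $w$ do not affect these distances. For $\Pi=\Pi_N\Pi_S\Pi_E$, Eqs.~(\ref{eq:NS}) and (\ref{eq:E}) give
\begin{align}
\|(1-\Pi)h\Phi\|\le\sqrt{4+4+36}\,\epsilon\le7\epsilon .
\end{align}

By Eq.~(\ref{eq:extend}), $h\Phi$ is within $2\epsilon$ of $\Theta_h\Psi$, where $\Theta_h=\mathbf Z\Theta\mathbf Z$ in the first case and $\Theta_h=\Gamma\Theta\mathbf C$ in the second. In both cases $\Theta_h$ has range $4r$ and is supported in $K^{+2r}$. Consider
\begin{align}
\chi=V^\dagger\Theta_h\mathbf U\ket0=V^\dagger\Theta_h\Theta^\dagger V\ket0 .
\end{align}
The first form shows that $\chi$ has range $8r$. As $P$ and $Q$ are more than $16r$ apart, its reduced state on $P\cup Q$ is a product. The second form shows that $\chi$ is exactly $\ket0$ outside $K^{+5r}$. With probability at least $1-\mu^2$, where $\mu=9\epsilon$, it is therefore $\ket0$ everywhere outside $P\cup Q$.

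It follows that the reduced state on $P\cup Q$ has largest eigenvalue at least $1-\mu^2$, with an eigenvector of product form $\ket p\ket q$. A union bound gives $|\langle p,q,0|\chi\rangle|^2\ge1-2\mu^2$. For a suitable phase, $\|\chi-\ket{p,q,0}\|\le2\mu$.

Choose unitaries on $P$ and $Q$ that map $\ket0$ to $\ket p$ and $\ket q$, and conjugate them with $V$. This gives unitaries $u_P$ on $P'$ and $u_Q$ on $Q'$ with $\|h\Phi-u_Pu_Q\Phi\|\le20\epsilon$. We call the operator $u_P^\dagger u_Q^\dagger h$ obtained in this way $A$ for $h=\mathbf Zz$, and $B$ for $h=\Gamma w$. Then
\begin{align}
\|A\Phi-\Phi\|\le20\epsilon,\qquad\|B\Phi-\Phi\|\le20\epsilon. \label{eq:AB}
\end{align}

\paragraph{The sign contradiction}
From here on, the subscripts $P$ and $Q$ denote unitaries supported in $P'$ and $Q'$. The set $\Lambda_0=\Lambda\setminus(P'\cup Q')$ is invariant under $C$, so we can factorize
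\begin{align}
A=A_PA_Q\,\mathbf Z_0\,z,\qquad B=b_Pb_Q\,\mathbf C_1\,\Gamma_0\,w .
\end{align}
Here $\mathbf Z_0$ and $\Gamma_0$ are the factors of $\mathbf Z$ and $\Gamma$ on $\Lambda_0$, and $\mathbf C_1$ is the rotation that exchanges $P'$ and $Q'$. The set $K\cap\Lambda_0$ is invariant under $C$ and contains the origin, so it has an odd number of sites. Therefore
\begin{align}
\Gamma_0^2=1,\qquad\Gamma_0\mathbf Z_0=-\mathbf Z_0\Gamma_0 .
\end{align}

The map $\beta(O)=BOB^\dagger$ exchanges the operators on $P'$ with those on $Q'$. Multiplying out gives
\begin{align}
B^2&=m_Pm_Q\,w^2,\\
BAB^\dagger A^\dagger&=-k_Pk_Q\,wzw^\dagger z^\dagger,
\end{align}
where $m_P=b_P\mathbf C_1b_Q\mathbf C_1$, $m_Q=b_Q\mathbf C_1b_P\mathbf C_1$, $k_P=\beta(A_Q)A_P^\dagger$ and $k_Q=\beta(A_P)A_Q^\dagger$. These operators satisfy the exact identity
\begin{align}
Bk_PB^\dagger k_Q=\beta^2(A_Q)A_Q^\dagger=m_QAm_Q^\dagger A^\dagger. \label{eq:identity}
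\end{align}
We apply both sides to $\Phi$. Equations (\ref{eq:outside}) and (\ref{eq:AB}) imply
\begin{align}
\|m_Pm_Q\Phi-\Phi\|\le44\epsilon,\quad\|k_Pk_Q\Phi+\Phi\|\le86\epsilon. \label{eq:mk}
\end{align}

The state $\Phi$ has range $3r$, and $P'$ and $Q'$ are more than $6r$ apart. Expectation values of products $o_Po_Q$ thus factorize. If $\|o_Po_Q\Phi\pm\Phi\|\le t$, then both $|\langle o_P\rangle|$ and $|\langle o_Q\rangle|$ are at least $1-t^2/2$. Consequently, there are phases $\nu$ and $\lambda$ with
\begin{align}
\|m_Q\Phi-\nu\Phi\|\le44\epsilon,\qquad\|k_P\Phi-\lambda\Phi\|\le86\epsilon .
\end{align}
Together with Eq.~(\ref{eq:mk}), this gives $\|k_Q\Phi+\bar\lambda\Phi\|\le172\epsilon$.

The left-hand side of Eq.~(\ref{eq:identity}) hence maps $\Phi$ to $-\Phi$, up to an error $(20+86+20+172)\epsilon=298\epsilon$. The right-hand side maps $\Phi$ to $\Phi$, up to an error $(44+20+44+20)\epsilon=128\epsilon$. Thus $2\le426\epsilon$, which contradicts $\epsilon<1/213$. \hfill$\square$

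\section{From patches to windows}\label{app:global}

We prove Lemma~\ref{lem:global}. Multiplying fidelities over independent patches is the strategy of Refs.~\cite{LLY,TLY}. The additional difficulty here is that a lattice rotation maps almost every patch to a different one, whereas Lemma~\ref{lem:local} concerns the rotation of a patch about its own center.

For $M=0$ there is nothing to prove. For $M\ge1$, set $r=D$ and $a=47r$, so that $\ell\ge aM$ and $L>188r$. Consider the patches $\Lambda_x=x+[-22r,22r]^2$ with $x\in a\mathbb Z^2$, and let $\rho_x$ be the reduced state of $\psi$ on $\Lambda_x$. We identify all patches by translation. Distinct patches in a window are at least $3r$ apart, so $\psi$ restricts to a product state on their union.

Suppose that the lemma is false. Since $f(\rho,g^3[\rho])=f(\rho,g[\rho])$, every admissible choice of $g$ and $W_c$ then has $f(\rho,h[\rho])>\eta$ for $h=g$ or $h=g^2$. For $c\in a\mathbb Z^2$, the operation $h$ permutes the patches contained in $W_c$. Monotonicity and multiplicativity of $f$, together with $f\le e^{-d^2/2}$, give
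\begin{align}
\sum_{x:\,\Lambda_x\subset W_c}d\big(\rho_x,(h[\rho])_x\big)^2<t,\qquad t=2\ln\frac1\eta .
\end{align}
The square root of this sum is a metric on states, up to states that agree on all patches, and it is invariant under $g$. By the triangle inequality, we obtain in both cases
\begin{align}
\sum_{x:\,\Lambda_x\subset W_c}d\big(\rho_x,(g^2[\rho])_x\big)^2<4t. \label{eq:square}
\end{align}

Let $\mathcal X$ be the set of the $M^2$ points $a(i,j)$ with $i,j\in\{-M+1,-M+3,\dots,M-1\}$, and let $\mathbb E$ denote the average over independent uniform points of $\mathcal X$. The patches around these points lie in $W_0$. For the two spin rotations, $g^2$ equals $X_{W_0}$ or $Z_{W_0}$ up to a phase. Hence
\begin{align}
\mathbb E\,d(\rho_x,X_\Lambda[\rho_x])^2+\mathbb E\,d(\rho_x,Z_\Lambda[\rho_x])^2<\frac{8t}{M^2}. \label{eq:XZ}
\end{align}

For $x,y\in\mathcal X$, the midpoint $c=(x+y)/2$ lies in $a\mathbb Z^2$ and has $|c|\le\ell$. Both patches lie in $W_c$, and $(R_c^2[\rho])_x=C[\rho_y]$. There are fewer than $4M^2$ midpoints, so summing Eq.~(\ref{eq:square}) over them gives
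\begin{align}
\mathbb E\,d(\rho_x,C[\rho_y])^2<\frac{16t}{M^2}.
\end{align}
For any three points $x,y,y'$,
\begin{align}
d(\rho_x,C[\rho_x])\le{}&d(\rho_x,C[\rho_y])+d(C[\rho_y],\rho_{y'})\nonumber\\
&+d(\rho_{y'},C[\rho_x]).
\end{align}
Squaring and averaging yields
\begin{align}
\mathbb E\,d(\rho_x,C[\rho_x])^2<\frac{144t}{M^2}. \label{eq:Cavg}
\end{align}

By Eqs.~(\ref{eq:XZ}), (\ref{eq:Cavg}) and (\ref{eq:eta}), there is a patch on which the three squared distances sum to less than
\begin{align}
\frac{152t}{M^2}=\frac{152}{7\times10^6}<\frac1{213^2}.
\end{align}
This contradicts Lemma~\ref{lem:local}. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Arute} F. Arute \emph{et al.}, Nature \textbf{574}, 505 (2019).
\bibitem{Peruzzo} A. Peruzzo \emph{et al.}, Nat. Commun. \textbf{5}, 4213 (2014).
\bibitem{Cerezo} M. Cerezo \emph{et al.}, Nat. Rev. Phys. \textbf{3}, 625 (2021).
\bibitem{WangSandvik} L. Wang and A. W. Sandvik, Phys. Rev. Lett. \textbf{121}, 107202 (2018).
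\bibitem{Nomura} Y. Nomura and M. Imada, Phys. Rev. X \textbf{11}, 031034 (2021).
\bibitem{FH} V. Feulner and M. J. Hartmann, Variational quantum eigensolver ansatz for the $J_1$-$J_2$-model, arXiv:2205.11198.
\bibitem{KB} J. Kattem\"olle and G. Burkard, Efficient quantum simulation for translationally invariant systems, arXiv:2503.14592.
\bibitem{Bosse} J. L. Bosse and A. Montanaro, arXiv:2108.08086.
\bibitem{WF} R. Watanabe and K. Fujii, Low-depth initial-state preparation for ground-state energy estimation of two-dimensional strongly correlated systems, arXiv:2609.15764.
\bibitem{BHV} S. Bravyi, M. B. Hastings, and F. Verstraete, Phys. Rev. Lett. \textbf{97}, 050401 (2006).
\bibitem{TikkuKim} A. Tikku and I. H. Kim, Circuit depth versus energy in topologically ordered systems, arXiv:2210.06796.
\bibitem{LSM} E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. \textbf{16}, 407 (1961).
\bibitem{Oshikawa} M. Oshikawa, Phys. Rev. Lett. \textbf{84}, 1535 (2000).
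\bibitem{Hastings} M. B. Hastings, Phys. Rev. B \textbf{69}, 104431 (2004).
\bibitem{GioiaWang} L. Gioia and C. Wang, Phys. Rev. X \textbf{12}, 031007 (2022).
\bibitem{Yi} J. Yi, R. Liu, and Z. Li, Lov\'asz meets Lieb-Schultz-Mattis: Complexity in approximate quantum error correction, arXiv:2510.04453.
\bibitem{Po} H. C. Po, H. Watanabe, C.-M. Jian, and M. P. Zaletel, Phys. Rev. Lett. \textbf{119}, 127202 (2017).
\bibitem{ElseThorngren} D. V. Else and R. Thorngren, Topological theory of Lieb-Schultz-Mattis theorems in quantum spin systems, arXiv:1907.08204.
\bibitem{YaoFurusaki} Y. Yao and A. Furusaki, Geometric approach to Lieb-Schultz-Mattis theorem without translation symmetry under inversion or rotation symmetry, arXiv:2110.08819.
\bibitem{OTT} Y. Ogata, Y. Tachikawa, and H. Tasaki, Commun. Math. Phys. \textbf{385}, 79 (2021).
\bibitem{YaoKobayashi} C.-Y. Yao and R. Kobayashi, Crystalline equivalence principle for anomalies, arXiv:2611.15857.
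\bibitem{LiebMattis} E. Lieb and D. Mattis, J. Math. Phys. \textbf{3}, 749 (1962).
\bibitem{Uhlmann} A. Uhlmann, Rep. Math. Phys. \textbf{9}, 273 (1976).
\bibitem{Watrous} J. Watrous, \emph{The Theory of Quantum Information} (Cambridge University Press, 2018), Chap.~3.
\bibitem{Seki} K. Seki, T. Shirakawa, and S. Yunoki, Phys. Rev. A \textbf{101}, 052340 (2020).
\bibitem{Crognaletti} G. Crognaletti, G. Di Bartolomeo, M. Vischi, and L. L. Viteritti, arXiv:2403.07100.
\bibitem{Barenco} A. Barenco \emph{et al.}, Phys. Rev. A \textbf{52}, 3457 (1995).
\bibitem{LDA} S. Liang, B. Doucot, and P. W. Anderson, Phys. Rev. Lett. \textbf{61}, 365 (1988).
\bibitem{ANW} P. Arrighi, V. Nesme, and R. Werner, J. Comput. Syst. Sci. \textbf{77}, 372 (2011).
\bibitem{LLY} Z. Li, D. Lee, and B. Yoshida, How much entanglement is needed for topological codes and mixed states with anomalous symmetry?, arXiv:2405.07970.
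\bibitem{TLY} S. Takahashi, Z. Li, and B. Yoshida, Lattice anomalies: Magical and nonfactorizable, arXiv:2612.23130.
\end{thebibliography}

\end{document}
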